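# Friction Coefficient and Gap-Edge Resonances for a Vortex in a Clean Fermionic Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic divergence found by Zhu and Ao in the quasiparticle friction on a vortex is incompatible with unitarity. The usual quasiclassical scattering formula fails as well: for the self-consistent vortex line of a clean s-wave superfluid it diverges as a power at every temperature $0<T<T_c$. The cause is a branch of bound states that enters the continuum behind the Doppler barrier. We sum the resulting resonances in closed form. The friction is finite for each direction of quasiparticle motion, but it is not of first order in $\Delta/E_F$. As $\Delta/E_F\to0$ its exponent is at most $(\sqrt{13}+1)/6\approx0.77$, and our bound on the exponent tends to zero at low temperature.

## 1. INTRODUCTION

A vortex moving through a clean fermionic superfluid feels a transverse force, with a coefficient of order $\hbar k_F^3$ per unit length, and a friction force $-\eta\mathbf v_V$. Without collisions the friction comes from extended quasiparticles. Zhu and Ao [1] expressed $\eta$ through matrix elements of the gradient of the Hamiltonian and evaluated them with WKB states. They found $\eta\sim\hbar k_F^2/\xi$, where $\xi=\hbar v_F/\Delta_\infty$, multiplied by a logarithm that diverges at the gap edge. They also found that $\eta$ vanishes like the superfluid density $\rho_s$ near $T_c$. The same divergence appears in later work on the friction and the vortex mass [2].

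The other approach uses phase shifts [3–6]. In its quasiclassical form, the difference between neighbouring partial waves is replaced by a derivative with respect to the impact parameter. The transport cross-section is then an integral of the squared deflection angle, as in Eq. (10) of Ref. [6]. If the integrals converge, the friction is again of order $\hbar k_F^2/\xi$, smaller than the transverse coefficient by one power of $\Delta_\infty/E_F$.

Both estimates miss the leading term in $\Delta_\infty/E_F$. Besides its anomalous branch, a vortex has further branches of bound states. Bespalov and Plastovets [7] showed that the inverse-square tails of the gap and the Doppler shift produce infinitely many of them on one side of a critical impact parameter. In their two planar models they found none on the other side.

We show that a vortex line in three dimensions behaves differently. On trajectories at a small angle to the axis, a branch leaves the gap where the inverse-square potential is repulsive. It continues as a resonance of width proportional to $(E-\Delta_\infty)^\nu$. For $\nu>1$ such resonances dominate the friction, and the self-consistent vortex always has a branch with $\nu>1$. The result is

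$$
\eta\ \ge\ C(T)\,\hbar k_F^3\left(\frac{\Delta_\infty}{E_F}\right)^{(\sqrt{13}+1)/6},\qquad C(T)>0, \tag{1}
$$

for every fixed $0<T/T_c<1$ and sufficiently small $\Delta_\infty/E_F$.

The model is that of Ref. [1]: a straight vortex, translated rigidly through an infinite, neutral, collisionless BCS superfluid. Section 2 gives an exact expression for $\eta$. Section 3 evaluates it asymptotically for $k_F\xi\to\infty$, and Section 4 applies the result to the self-consistent vortex.

## 2. FRICTION FORCE AND UNITARITY

We set $\hbar=\Delta_\infty=v_F=1$. Lengths are then measured in $\xi$, and $k_F=m=2E_F/\Delta_\infty$ is the large parameter. The Bogoliubov–de Gennes Hamiltonian is

$$
H=\sigma_z\left(-\frac{\nabla^2}{2m}-E_F\right)+\Delta(r)\,(\sigma_x\cos\theta-\sigma_y\sin\theta), \tag{2}
$$

with an analytic pair potential $\Delta(r)e^{i\theta}$. For a vortex of length $L$, the friction formula of Ref. [1] reads

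$$
\eta L=\pi\sum_{\alpha\alpha'}[-f'(E_\alpha)]\,\delta(E_\alpha-E_{\alpha'})\,\bigl|\langle\alpha|\partial_xH|\alpha'\rangle\bigr|^2 . \tag{3}
$$

Here $f$ is the Fermi function, and the sum runs over positive energies and both spins. Since $\partial_xH=i[p_x,H]$, its elements between bound states of equal energy vanish.

The extended states have the angular dependence $e^{ik_zz+i\mu\theta+i\sigma_z\theta/2}$, with $\mu$ a half-integer. Put $k^2=k_F^2-k_z^2$. There is a particle channel and a hole channel, with wave numbers $k_\pm^2=k^2\pm2m\sqrt{E^2-1}$. Far from the axis a state consists of the waves

$$
i^\mu r^{-1/2}\exp[\pm i(k_ar-\pi\mu/2-\pi/4)],\qquad a=\pm ,
$$

multiplied by bulk spinors. Let $S_\mu$ be the unitary $2\times2$ matrix that maps incoming to outgoing flux amplitudes, and let $K=\mathrm{diag}(k_+,k_-)$. A closed channel is simply omitted.

Between states of equal energy, the integral of $i[p_x,H]$ over a large disc reduces to the flux form between $\psi_\alpha$ and $p_x\psi_{\alpha'}$ on its boundary. There $p_x+ip_y$ raises $\mu$ by one and multiplies each wave by its $k_a$, up to terms of relative order $1/r$. The flux form is diagonal in the four waves, and an energy-normalized state carries the flux $1/2\pi$. Hence, up to an overall sign,

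$$
\langle\mu+1|(\partial_x+i\partial_y)H|\mu\rangle=\frac1{2\pi}\left(K-S_{\mu+1}^\dagger KS_\mu\right). \tag{4}
$$

Substitution in Eq. (3) gives

$$
\eta=\int\frac{dk_z}{2\pi}\,\eta_2,\qquad
\eta_2=\frac1{4\pi}\int dE\,(-f')\sum_\mu\bigl\|S_{\mu+1}K-KS_\mu\bigr\|^2 , \tag{5}
$$

where $\|\cdot\|$ is the Hilbert–Schmidt norm. This is the vortex version of the known scattering formula for friction [8].

Every term in the sum is nonnegative, and by unitarity none exceeds $8k_+^2$. In Ref. [1] each partial wave that crosses the core contributes in proportion to $1/(E^2-1)$. That violates the bound near the gap edge, so the logarithm found there is an artefact of the WKB matrix elements.

For large $k$ the radial equation reduces to the Andreev equation along a straight line [9]. Define

$$
h=k/k_F,\qquad b=\mu/k,\qquad r^2=b^2+s^2,\qquad U=\frac{hb}{2r^2},\qquad q=\frac{\sqrt{E^2-1}}{h}.
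$$

Thus $h$ is the sine of the angle to the vortex axis, $b$ is the impact parameter, and $U$ is the Doppler shift. With the envelope spinor written as $(y+iz,\ y-iz)$, the equation is

$$
h\,\partial_sy=-(E+\Delta-U)\,z,\qquad h\,\partial_sz=(E-\Delta-U)\,y . \tag{6}
$$

The singularity of $U$ at $b=s=0$ is a gauge effect, and $S$ is smooth at $b=0$.

Solutions are even, $z(0)=0$, or odd, $y(0)=0$. Parity diagonalizes $S$, with eigenvalues $S_e(b)$ and $S_o(b)$. Also $K\simeq k+q\sigma_z$. Replacing the difference in Eq. (5) by a derivative gives the quasiclassical friction

$$
\eta_2^{\rm qc}=\frac{k}{4\pi}\int dE\,(-f')\int db\,\Bigl(|\partial_bS_e|^2+|\partial_bS_o|^2+8q^2|R|^2\Bigr), \tag{7}
$$

where $R$ is the Andreev reflection amplitude. This is of order $k$, provided that the integral converges.

## 3. QUASIPARTICLE CONTRIBUTION NEAR THE GAP EDGE

In this section $h$ is fixed and $\varepsilon=E-1$ is small. We use the tail

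$$
\Delta(r)=1-\frac A{r^2}-\frac B{r^4}+O(r^{-6}), \tag{8}
$$

which is derived in Section 4. At large $s$, after a factor $(E+\Delta-U)^{1/2}$ is removed from $y$, Eq. (6) becomes

$$
\partial_s^2y+\left[q^2-\frac{\nu^2-1/4}{s^2}+O(s^{-4})\right]y=0,\qquad
\nu^2=\frac14+\frac{Ehb-2A}{h^2}. \tag{9}
$$

For $h=E=1$, the condition $\nu=0$ gives $-b=1/4-2A$. This is the critical impact parameter of Ref. [7], where the opposite sign convention is used.

For $\nu>0$, take the outgoing solution with the asymptotic form

$$
y\simeq \frac{i\pi}{\Gamma(\nu)}\left(\frac q2\right)^{\nu}\sqrt s\,H^{(1)}_\nu(qs).
$$

It is analytic in $b$. As $q\to0$ it tends to the real threshold solution $(y_0,z_0)$ with $y_0\simeq s^{1/2-\nu}$. The convergence is uniform for nearby complex $b$, because the $O(s^{-4})$ term gives a convergent Volterra iteration. The flux is independent of $s$, and the Wronskian of the Hankel functions gives

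$$
\mathrm{Im}(y^*z)=-\frac{2\pi h}{(E+1)\,\Gamma(\nu)^2}\left(\frac q2\right)^{2\nu}. \tag{10}
$$

Let $D(b,q)$ denote $z(0)$ for even parity and $y(0)$ for odd parity. The corresponding eigenvalue of $S$ is $D^*/D$ times a smooth phase.

We call $b_j$ an *exit* if $D(b_j,0)=0$ and $\nu>0$ there. It is a point where a bound branch reaches the continuum, and we call $\nu$ its *index*. Differentiating Eq. (6) with respect to $b$ gives

$$
h\,\partial_s(y\,\partial_bz-z\,\partial_by)=-y^2\partial_b(U+\Delta)-z^2\partial_b(U-\Delta).
$$

Integrating at an even exit, we obtain

$$
h\,y_0(0)\,\partial_bD=I,\qquad
I=\int_0^\infty\!ds\,\bigl[y_0^2\,\partial_b(U+\Delta)+z_0^2\,\partial_b(U-\Delta)\bigr]. \tag{11}
$$

At an odd exit, $y_0(0)$ is replaced by $-z_0(0)$. We take the exits to be simple, $I\ne0$. This will be verified for the exit used in Section 4.

For small $q$, the function $D$ then has exactly one zero near $b_j$, with real part $b_r$ and imaginary part $\pm\gamma$. At $b=b_r$, the modulus of the left side of Eq. (10) is $\gamma|I|/h$ to leading order. This fixes $\gamma$. In terms of $\mu_r=kb_r$ and $W=2k\gamma$, the eigenvalue of $S$ is a smooth phase times

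$$
\frac{\mu-\mu_r\pm iW/2}{\mu-\mu_r\mp iW/2},\qquad
W\simeq kw\,\varepsilon^\nu,\qquad
w=\frac{2\pi h^2}{(2h^2)^\nu\,\Gamma(\nu)^2\,|I|}. \tag{12}
$$

Here $\nu$ is evaluated at the exit. Equation (12) is Wigner's threshold law [10], with the Doppler shift acting as a centrifugal barrier.

The resonance contributes $2\pi/\gamma\propto\varepsilon^{-\nu}$ to the integral over $b$ in Eq. (7). **The quasiclassical friction therefore diverges as a power if any exit has $\nu>1$.** The derivative approximation fails once $W\lesssim1$, when the resonance is narrower than the spacing of the partial waves.

We return to the sum in Eq. (5). For $\nu>1$ the threshold solution is normalizable. The identity behind Eq. (11), with $\partial_E$ in place of $\partial_b$, gives

$$
\frac{db_r}{dE}\to\frac1I\int_0^\infty(y_0^2+z_0^2)\,ds\neq0 .
$$

The important energies are $\varepsilon\sim k^{-1/\nu}$. Over this range $\mu_r$ passes through about $k^{1-1/\nu}\gg1$ partial waves, while $W$ changes little from one to the next. We may therefore average over the fractional part of $\mu_r$. For the resonant factor this gives

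$$
\overline{\sum_\mu|S_{\mu+1}-S_\mu|^2}
=\int\frac{W^2\,dx}{(x^2+W^2/4)\,[(x+1)^2+W^2/4]}=\frac{4\pi W}{1+W^2}. \tag{13}
$$

The averaging fails for $\varepsilon\lesssim1/k$. The resonant factor winds once around the unit circle, so the unaveraged sum never exceeds $4\pi$, and this region adds only $O(k)$ to $\eta_2$.

Equation (13) has the form $\omega_0\tau/(1+\omega_0^2\tau^2)$ known for core states with level spacing $\omega_0$ and collision time $\tau$ [11]. Here $\tau$ is a tunnelling time, and no relaxation is assumed.

Corrections to Eq. (6) do not spoil this result, although the resonance is narrow. They are smooth in $b$ and $E$ and of relative order $1/k$. They can displace $\mu_r$ by an amount of order one, but the position has been averaged out. The width is fixed by the flux, and both open channels see the same inverse-square barrier, so no faster decay route opens. The corrections thus change $\nu$ and $w$ by $O(1/k)$, and $W$ by a relative amount $O(k^{-1}\ln k)$ at the important energies.

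It remains to bound everything else. By the Cauchy–Schwarz inequality,

$$
k^2\sum_\mu|S_{\mu+1}-S_\mu|^2\le k\int|\partial_bS|^2db ,
$$

so it is enough to show that Eq. (7) converges once the resonant factors are removed. Put $\Lambda=\ln(2/q)$, and note that $dE\propto q\,dq$. There are three regions.

(i) *Bounded $b$ with $\nu>1/4$.* Apart from the zeros just treated, $D$ has a nonzero analytic limit, so $\partial_bS$ is bounded. The exits in this range are finite in number. None occurs at large positive $b$, where $1-\Delta-U<0<1+\Delta-U$ along the whole line.

(ii) *Bounded $b$ with $\nu\le1/4$ or $\nu$ imaginary.* Matching the regular solution to Bessel functions gives the incoming amplitude

$$
J\simeq a\cosh\nu\zeta+c\,\nu^{-1}\sinh\nu\zeta,\qquad\zeta=\Lambda+i\pi/2 .
$$

The coefficients $a$ and $c$ are real and smooth in $b$, and they do not vanish together. The real-linear map $(a,c)\mapsto J$ has determinant $\sin(\pi\nu)/2\nu$, which is bounded away from zero, and norm $O(\Lambda q^{-1/4})$. Hence $|J|\gtrsim q^{1/4}/\Lambda$, while $|\partial_bJ|\lesssim\Lambda^3q^{-1/4}$. It follows that $|\partial_bS|^2\lesssim\Lambda^8/q$, which is integrable.

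(iii) *Large $|b|$.* This is the semiclassical regime described in Ref. [6]. The local momentum obeys $p^2\simeq q^2-b/(hr^2)$, and there are no wells behind barriers. The derivative of the phase is $\int\partial_bp\,ds$ over the allowed region, and $|\partial_bp|\lesssim1/(r^2p)$. With $b_c=1/(hq^2)$ this gives

$$
|\partial_bS|\lesssim
\begin{cases}
|b|^{-1/2}\bigl(\Lambda+\bigl|\ln|1-b/b_c|\bigr|\bigr), & |b|\lesssim b_c,\\[2pt]
1/(q|b|), & |b|\gg b_c .
\end{cases}
$$

The singularity at the barrier top $b=b_c$ is square integrable, and tunnelling rounds it off. Reflection is appreciable only for $0<b\lesssim b_c$, so $q^2\int|R|^2db=O(1)$. The integral over $b$ is $O(\Lambda^3)$, which is integrable in energy.

All these terms add $O(k)$ to $\eta_2$, as do energies away from the edge. Thus $\eta_2$ is finite. If the largest exit index $\nu$ exceeds one, its resonance contributes much more than $O(k)$, and cross terms are negligible by the Cauchy–Schwarz inequality. We insert Eq. (13) in Eq. (5) and use $\int_0^\infty W^{1/\nu}(1+W^2)^{-1}dW=\pi/[2\cos(\pi/2\nu)]$. The result is

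$$
\boxed{\ \eta_2\simeq\frac{\beta}{4\cosh^2(\beta/2)}\;\frac{\pi}{2\nu\cos(\pi/2\nu)}\;k^2\,(kw)^{-1/\nu}\ } \tag{14}
$$

with $\beta=\Delta_\infty/T$. Exits that share the largest index are added. The conventional order $\eta_2=O(k)$ holds when there is no exit or all indices are below one. An index equal to one gives $k\ln k$.

## 4. THE SELF-CONSISTENT VORTEX

We now show that an exit with $\nu>1$ is always present in three dimensions. Only the tail of the gap is needed, and it follows from the gradient expansion of the Eilenberger equations [12].

Let a prime denote $\mathbf n\cdot\nabla$, where $\mathbf n$ is a direction on the Fermi sphere, so that $U=n_\theta/2r$. At Matsubara frequency $\omega$, write $\omega+iU=\Omega\cos\varphi$ and $\Delta=\Omega\sin\varphi$. For the normal function $G$ and the anomalous combinations $F_\pm=(F\pm F^\dagger)/2$, the equations are

$$
F_+'=-2(\omega+iU)F_-,\qquad G'=2\Delta F_-,\qquad F_-'=2[\Delta G-(\omega+iU)F_+],
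$$

with $G^2+F_+^2-F_-^2=1$. Iteration gives $F_-\simeq-\varphi'/2\Omega$ and

$$
F_+=\sin\varphi\left(1+\frac{\varphi'^2}{8\Omega^2}\right)+\frac{\cos\varphi}{4\Omega}\left(\frac{\varphi'}{\Omega}\right)'+\dots \tag{15}
$$

The omitted terms have at least four derivatives, and their real part is $O(r^{-6})$.

Put $t=(1+\omega^2)^{-1/2}$ and $\Delta=1+\delta$. The gap equation is $\sum_{\omega>0}\langle\mathrm{Re}\,F_+/\Delta-t\rangle=0$, where the brackets average over $\mathbf n$. Through order $r^{-4}$,

$$
\begin{aligned}
\mathrm{Re}\frac{F_+}{\Delta}-t={}&-t^3\delta-\tfrac12(2t^3-3t^5)U^2+\tfrac12(3t^5-t^3)\delta^2+\tfrac12(12t^5-15t^7)U^2\delta\\
&+\left(t^5-5t^7+\tfrac{35}8t^9\right)U^4+\tfrac14(t^3-t^5)\delta''\\
&-\tfrac34(t^5-t^7)(U'^2+UU'')+\tfrac14(2t^7-t^5)UU''-\tfrac18t^7U'^2 .
\end{aligned} \tag{16}
$$

The required averages are

$$
\langle U^2\rangle=\frac1{12r^2},\quad\langle U^4\rangle=\frac1{80r^4},\quad\langle U'^2\rangle=\frac1{15r^4},\quad\langle UU''\rangle=0,\quad\langle\delta''\rangle\simeq-\frac{4A}{3r^4}.
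$$

Define $Y_n=2\pi T\sum_{\omega>0}t^n$ and $x_n=Y_n/Y_3$. The orders $r^{-2}$ and $r^{-4}$ give

$$
\begin{aligned}
A&=\frac{2-3x_5}{24},\\
B&=\frac{1-3x_5}{2}A^2+\frac{8+4x_5-15x_7}{24}A+\frac{3x_5}{80}+\frac{x_7}{48}-\frac{7x_9}{128}.
\end{aligned} \tag{17}
$$

At $T_c$ all three $x_n$ vanish, so $A=1/12$ and $B=9A^2/2$. This reproduces the Ginzburg–Landau tail. At $T=0$ we have $(x_5,x_7,x_9)=(2/3,\,8/15,\,16/35)$, so $A=0$ and $B=1/90$.

Note that $Y_3=\rho_s/\rho\le1$. Also $2Y_3-3Y_5$ is the derivative of $\rho_s/\rho$ with respect to $\ln\Delta_\infty$ at fixed temperature, which is positive. Hence $A>0$ for $T>0$.

Next we show that $B>9A^2/2$ for $0<T<T_c$. Equation (17) gives

$$
B-\frac92A^2=\frac A{24}\left(13x_5+\frac92x_5^2-15x_7\right)+\left(\frac{3x_5}{80}+\frac{x_7}{48}-\frac{7x_9}{128}\right). \tag{18}
$$

Because $x_9\le x_7\le x_5$, the last bracket is at least $7x_5/1920$. There are two cases for the first term, with $T$ in units of $\Delta_\infty$.

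- If $(\pi T)^2\ge2/13$, every $t^2$ is at most $13/15$. Then $15x_7\le13x_5$, and the first term is positive.
- Otherwise $x_5\ge Y_5\ge\int_{\pi T}^\infty t^5d\omega\ge2/3-\pi T>1/4$. The first term is then at least $-x_5(2-3x_5)(2-\tfrac92x_5)/576\ge-35x_5/18432$. This is smaller in magnitude than $7x_5/1920$.

In both cases Eq. (18) is positive.

Now consider trajectories at a small angle $h$ to the axis. At $E=1$, Eq. (9) gives $hb=2A+h^2(\nu^2-1/4)$. For $\nu$ of order one, $b\simeq2A/h$ is large, so the whole trajectory lies in the tail. The Doppler shift almost cancels the $r^{-2}$ term of the gap:

$$
1-\Delta-U=-\frac{h^2(\nu^2-1/4)}{2r^2}+\frac B{r^4}+O(r^{-6}).
$$

With $s=bu$, Eq. (6) becomes, up to terms of relative order $h^2$,

$$
\frac{d^2y}{du^2}=\left[\frac{\nu^2-1/4}{1+u^2}-\frac{\lambda}{(1+u^2)^2}\right]y,\qquad\lambda=\frac{B}{2A^2}. \tag{19}
$$

Direct substitution shows that $y=(1+u^2)^{1/4-\nu/2}$ is a solution when $\nu$ equals

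$$
\boxed{\ \nu_0(T)=\sqrt{1+\frac{B}{2A^2}}-\frac12\ >\ \frac{\sqrt{13}-1}{2}\approx1.303\ } \tag{20}
$$

The inequality follows from Eq. (18). This solution is even and behaves as $s^{1/2-\nu}$, so it defines an exit.

The exit survives the neglected terms. The substitution $u=\sinh v$, $y=(\cosh v)^{1/2}\phi$ turns Eq. (19) into a Schrödinger equation with the Pöschl–Teller potential $-(\lambda+3/4)\,\mathrm{sech}^2v$. Its ground-state energy is $-\nu_0^2$. This eigenvalue is isolated and nondegenerate, so for all small $h$ there is an exit with $\nu=\nu_0+O(h^2)$.

In Eq. (11) the leading term is

$$
I\simeq\frac h2\int_0^\infty r^{-1-2\nu}ds=\frac{\sqrt\pi\,h\,\Gamma(\nu)}{4\,b^{2\nu}\,\Gamma(\nu+1/2)}>0 .
$$

The exit is therefore simple, and Eq. (12) gives

$$
w\simeq\frac{8\sqrt\pi\,\Gamma(\nu+1/2)}{\Gamma(\nu)^3}\;h\left(\frac{2A^2}{h^4}\right)^{\nu}. \tag{21}
$$

Finally, all terms in Eq. (5) are nonnegative. For a lower bound we may keep only the partial waves and energies near this exit, on a fixed interval of small $h$, and integrate Eq. (14) over $k_z$. No assumption about other exits is needed. With units restored, for every $1<\nu<\nu_0(T)$ and large $k_F\xi$,

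$$
\eta\ \ge\ c\,\hbar k_F^3\,\frac{\Delta_\infty/T}{\cosh^2(\Delta_\infty/2T)}\,(k_F\xi)^{-1/\nu}, \tag{22}
$$

where $c>0$ depends only on $\nu$ and $T/T_c$. Choosing $\nu=(\sqrt{13}-1)/2$ gives Eq. (1).

At low temperature $A$ is exponentially small while $B\to1/90$, so $\nu_0\to\infty$. By fixing a low enough temperature, the power of $\Delta_\infty/E_F$ in Eq. (22) can be made arbitrarily close to zero.

Near $T_c$ the profile tends to the Ginzburg–Landau one, so $c$ stays positive for each $\nu<(\sqrt{13}-1)/2$. Equation (22) then gives $\eta\gtrsim(T_c-T)^\kappa$ for every $\kappa>(7+\sqrt{13})/12\approx0.884$. In this model $\eta/\rho_s$ therefore diverges at $T_c$.

A trial profile can hide the effect. The common choice $\Delta=r/\sqrt{r^2+a^2}$ has $\lambda=-3/4$, which gives $\nu_0=0$.

## 5. CONCLUSION

For each direction of quasiparticle motion, the friction on a clean vortex is finite without an infrared cutoff. When a bound branch leaves the gap with index $\nu>1$, the leading value is Eq. (14). The self-consistent vortex line has such a branch at every $0<T<T_c$. Its friction then exceeds the conventional order $\hbar k_F^2/\xi$ by a factor that grows at least as $(k_F\xi)^{(5-\sqrt{13})/6}$.

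For the whole line we have obtained only a lower bound. We have not maximized the exit index over all directions, nor bounded the contribution of $h\to0$ uniformly. Corrections to the Andreev equation were controlled by power counting, as is usual in quasiclassical theory, and not by rigorous operator estimates.

The result is also asymptotic. Equation (21) shows that directions near the axis carry a small weight, so the new term may dominate only at very large $k_F\xi$, and we have not determined the crossover. Collisions faster than the tunnelling rate, or magnetic screening of the Doppler barrier, would cut the effect off.
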